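\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Coh}{\mathrm{H}}
\newcommand{\Tate}{\widehat{\mathrm{H}}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The decomposition theorem for cyclic $A_\infty$-algebras\\ over commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kajiura proved that in characteristic zero a cyclic $A_\infty$-algebra is cyclically isomorphic to the sum of a minimal algebra and a linear contractible one. For algebras of finite type we determine all commutative rings and all Calabi--Yau dimensions $d$ for which this is true. Over a field of odd characteristic it is true exactly for $d=2$, over a field of characteristic two exactly for even $d$, and over $\Z$ exactly for $d=1,2,4$. In general the answer depends on the $p$-adic digits of $d-2$. For an individual algebra, of any rank and over any ring, we construct one cohomology class whose vanishing gives the decomposition and the uniqueness of the minimal part. In the dimension $d=3$ of open string field theory, this class vanishes if and only if the action can be written without denominators.
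\end{abstract}

\tableofcontents

\section{Introduction and Summary}

This paper asks how much of the decomposition theorem of \cite{Ka} depends on the ground field having characteristic zero. Subsection \ref{ssec:zero} recalls the theorem and its later extensions. Subsection \ref{ssec:denom} explains where denominators enter. The results are stated in subsection \ref{ssec:results}, and subsection \ref{ssec:plan} describes the proofs. Full definitions are given in section \ref{sec:alg}.

\subsection{Decomposition theorems in characteristic zero}\label{ssec:zero}

Over a field, an $A_\infty$-algebra is quasi-isomorphic to a minimal one, that is, one with $m_1=0$ \cite{Kad}. More precisely, it is \emph{isomorphic} to the direct sum of a minimal algebra and a contractible complex with no higher products. This statement goes back to Kontsevich \cite{Ko} for $L_\infty$-algebras, and is proved for $A_\infty$-algebras in \cite{LH,Ka}.

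Kajiura \cite[\S5.2]{Ka} showed over $\mathbb C$ that, for a cyclic $A_\infty$-algebra, the isomorphism can be chosen to preserve the symplectic form. We call a cyclic algebra with this property \emph{decomposable}. He deduced that a classical open string field theory on a given background is determined, up to field redefinition, by its tree amplitudes \cite[\S6.4]{Ka}. His form has degree $-1$. A form of degree $2-d$ corresponds to Calabi--Yau dimension $d$, so this is the case $d=3$.

The theory has since been extended in several directions. Chuang and Lazarev \cite{CL1,CL2} treat algebras over cyclic and modular operads; see also Braun and Lazarev \cite[Appendix B]{BL} on uniqueness. Kontsevich and Soibelman \cite{KS1} obtain cyclic minimal models from classes in cyclic cohomology, and Amorim and Tu \cite{AT} prove the corresponding statement for functors. These results are all in characteristic zero.

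\subsection{Actions and denominators}\label{ssec:denom}

The proof in \cite{Ka} divides by integers in three places. The action is $S=\sum\frac1n\V_n$, where $\V_n$ is the cyclic $n$-point vertex. A contracting homotopy is averaged over cyclic groups. Finally, Hamiltonian vector fields are exponentiated.

Some of the resulting difficulties are known. Kontsevich and Soibelman \cite{KS2} point out that in positive characteristic the action may not exist, although its differential does. Ladkani \cite{La} studies such closed one-forms on quivers under the name of hyperpotentials. The failure of the noncommutative Poincar\'e lemma is analysed by Corti\~nas \cite{Co}, and the Tate cohomology of $p$-th tensor powers is central to Kaledin's work \cite{Kal}. The closest positive result is the splitting theorem of Derksen, Weyman and Zelevinsky for quivers with potential, valid over any field \cite[Theorem 4.6]{DWZ}. In the present language it concerns $d=3$ and an action which is given from the start and involves only fields of degree zero. We are not aware of an earlier treatment of the cyclic decomposition theorem for general graded algebras outside characteristic zero.

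\subsection{The results}\label{ssec:results}

Let $R$ be a nonzero commutative ring, and put $R[n]=\{x\in R: nx=0\}$. A cyclic $A_\infty$-algebra $A=(H,\omega,m)$ is \emph{split} if the complex $(H,m_1)$ is the orthogonal sum of a complex with zero differential and a contractible one. This is the linear part of decomposability, so it is necessary. The algebra is of \emph{finite type} if each $H^i$ is finitely generated projective and $\omega$ is perfect. Over a field, finite type implies split.

\begin{thm}[Range of the decomposition theorem]\label{thm:range}
For a ring $R$ and an integer $d$ the following are equivalent.
\begin{itemize}
\item[(a)] Every split cyclic $A_\infty$-algebra of finite type and dimension $d$ over $R$ is decomposable.
\item[(b)] Any two such algebras with the same $(H,\omega,m_1)$ and with cyclically isomorphic cyclic minimal models are cyclically isomorphic.
\item[(c)] Either $d=2$, or every prime $p$ which is not invertible in $R$ satisfies the following condition.
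\begin{itemize}
\item[$\bullet$] For odd $p$: $R[p]=0$, and all $p$-adic digits of $d-2$ are even.
\item[$\bullet$] For $p=2$: either $d=1$ and $R[2]=0$; or $d=2+2^v$ with $v\ge1$ and $R[4]=R[2]$; or $d$ is even and $2R=4R$.
\end{itemize}
\end{itemize}
If (c) fails, there is a counterexample to (a) on a contractible free complex of rank eight.
\end{thm}

The digits are those of the expansion in the $p$-adic integers. For instance, all digits of $-1$ equal $p-1$.

\begin{cor}\label{cor:range}
The statements of Theorem \ref{thm:range} hold
\begin{itemize}
\item over a field of odd characteristic if and only if $d=2$;
\item over a field of characteristic two if and only if $d$ is even;
\item over $\Z$ if and only if $d\in\{1,2,4\}$;
\item for $d=3$ if and only if $R$ contains $\Q$.
\end{itemize}
\end{cor}

Outside this range many algebras still decompose. In Definition \ref{defn:kappa} we attach to $A$ a cohomology class $\kappa(A)$. It measures whether homotopic morphisms pull $\omega$ back to cohomologous forms. The next two theorems allow modules of any rank.

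\begin{thm}[Decomposition theorem over a ring]\label{thm:dec}
Let $A$ be a split cyclic $A_\infty$-algebra of any dimension over any $R$. Then $\kappa(A)=0$ if and only if $A$ is cyclically isomorphic to $B\oplus C$ with $B$ minimal, $C$ linear contractible and $\kappa(B)=\kappa(C)=0$. In that case the isomorphism can be chosen with linear part the identity, and every cyclic minimal model of $A$ is cyclically isomorphic to $B$.
\end{thm}

\begin{thm}[Vanishing of $\kappa$]\label{thm:van}
Let $A$ be a split cyclic $A_\infty$-algebra of dimension $d$.
\begin{itemize}
\item[(1)] If $\Q\subset R$ or $d=2$, then $\kappa(A)=0$.
\item[(2)] If $A$ is of finite type and condition (c) holds, then $\kappa(A)=0$.
\item[(3)] If $d=3$, then $\kappa(A)=0$ if and only if $A$ has an action over $R$, meaning that each $\V_n$ is the sum of the $n$ rotations of some $n$-linear form.
\end{itemize}
\end{thm}

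Kajiura's theorem, with the compatible Hodge decomposition used in its proof, is the case $R=\mathbb C$, $d=3$. By (3), it holds over every ring as soon as the action exists. Without an action its main consequences fail. Over each $\F_p$ there are continuum many non-isomorphic cyclic structures on a single contractible complex of rank two, and cyclic minimal models are not unique (Proposition \ref{prop:wild}).

Two points delimit these results. First, symplectic forms are alternating in the sense of Definition \ref{defn:symp}. This is automatic if $d$ is odd or $2$ is invertible, and we do not treat other forms. Second, $\kappa(A)=0$ is not necessary for the decomposability of an individual algebra, since a minimal algebra is trivially decomposable.

\subsection{Plan of this paper}\label{ssec:plan}

Section \ref{sec:alg} fixes conventions. We regard $\omega$ as a closed sum of commutators in the dual of the bar construction, a viewpoint found in Van den Bergh's work \cite{VdB}.

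Section \ref{sec:symp} proves a Darboux lemma and a Moser lemma for such sums. The strategy is that of \cite{KS1,AT}. Since flows cannot be integrated over $R$, we solve directly for a homotopy, and this is where $\kappa$ is needed. Theorem \ref{thm:dec} follows in section \ref{sec:dec}.

Section \ref{sec:coh} studies the cohomology of the cyclic invariants in a tensor power of a contractible complex. It is zero over $\Q$. We find exactly when it vanishes in a given degree over $R$, by applying the localization theorem to the skeleta of a cube. Section \ref{sec:range} deduces Theorem \ref{thm:range}, and section \ref{sec:three} treats $d=3$.

\section{Cyclic $A_\infty$-algebras}\label{sec:alg}

We introduce the operators on multilinear forms in subsection \ref{ssec:forms}, cyclic structures in subsection \ref{ssec:cyc}, and homotopies in subsection \ref{ssec:path}.

Modules are $\Z$-graded and the Koszul sign rule is used. An $A_\infty$-algebra $A=(H,m)$ has operations $m_k:H^{\otimes k}\to H$ of degree one, $k\ge1$, which define a square-zero coderivation of the tensor coalgebra. We write $Q$ for $m_1$ and for the induced differential on $H^{\otimes n}$. A morphism $f$ has components $f_k$ of degree zero, $k\ge1$. It is \emph{strict} if $f_k=0$ for $k\ge2$.

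\subsection{Multilinear forms and rotation}\label{ssec:forms}

To include modules of infinite rank we use the following convention. On a module with a symplectic form $\omega$, the functionals $\omega(x,\cdot)$ are called \emph{continuous}. Shifts, finite direct sums and summands inherit this notion. A multilinear form is continuous if it is so in each variable separately. A multilinear map is continuous if its composite with every continuous functional is continuous. These maps are closed under composition, and \emph{all forms, maps and contractions below are continuous}. In finite type this is no restriction.

Let $T_n(H)$ be the graded module of forms $H^{\otimes n}\to R$. A form has degree $s$ if it is supported on tensors of degree $-s$. Put $T(H)=\prod_{n\ge1}T_n(H)$, the product being taken in each degree. The cyclic group $G_n$ of order $n$ acts on $T_n(H)$ by
\[
(ta)(x_1,\dots,x_n)=\pm\, a(x_2,\dots,x_n,x_1),
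\]
with the Koszul sign. Put $N=1+t+\dots+t^{n-1}$. Elements of the image of $N$ are called \emph{norms}. The module of \emph{sums of commutators} is
\[
J(H)=\prod_n J_n(H),\qquad J_n(H)=(1-t)T_n(H).
\]
Note that $J_1=0$. For an algebra $A=(H,m)$ we also write $T(A)$ and $J(A)$.

For $a\in T_n(A)$, let $a\circ_i m_k$ be the result of inserting $m_k$ in the $i$-th slot, and put
\[
\delta a=\sum_k\sum_{i=1}^n a\circ_i m_k,\qquad
ba=\sum_k\Big(\sum_{i=1}^{n-1}a\circ_i m_k+(1+t+\dots+t^{k-1})(a\circ_n m_k)\Big).
\]
These are the transposes of the bar and Hochschild differentials, so $\delta^2=b^2=0$ (see \cite{GJ}). They have the same arity-preserving part, $\delta_1a=aQ$. A morphism $f$ of tensor coalgebras gives a pullback $f^*$ on forms. It commutes with $\delta$ if $f$ is an $A_\infty$-morphism, and also with $t$ and $b$ if $f$ is strict.

\begin{lem}\label{lem:ident}
We have $\delta(1-t)=(1-t)b$ and $bN=N\delta$. The modules $J$ are preserved by $\delta$ and by all pullbacks.
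\end{lem}

\begin{proof}
For $a\in T_n$ the definitions give
\begin{equation}\label{eq:rot}
(ta)\circ_i m_k=t(a\circ_{i-1}m_k)\quad(i\ge2),\qquad (ta)\circ_1m_k=t^k(a\circ_n m_k).
\end{equation}
This yields the first identity. Both $bNa$ and $N\delta a$ are the sum of all rotations of all $a\circ_i m_k$; in $bNa$ they are sorted by the slot of $a$ which receives the last variable. Finally,
\[
(ta)(f_{k_1}\otimes\dots\otimes f_{k_n})=t^{k_1}\big(a(f_{k_2}\otimes\dots\otimes f_{k_n}\otimes f_{k_1})\big).
\]
Summing over $k_1,\dots,k_n$ shows that $f^*a-f^*(ta)\in J$.
\end{proof}

\subsection{Cyclic $A_\infty$-structures}\label{ssec:cyc}

From now on $u=2-d$.

\begin{defn}[Symplectic form]\label{defn:symp}
A \emph{symplectic form} of dimension $d$ is a bilinear form $\omega$ of degree $u$ such that $x\mapsto\omega(x,\cdot)$ is injective and $\omega$ is \emph{alternating}, meaning that $\omega=(1-t)\theta$ for some $\theta\in T_2(H)$. It is \emph{perfect} if every homogeneous functional is $\omega(x,\cdot)$ for some $x$.
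\end{defn}

An alternating form satisfies $t\omega=-\omega$. The converse holds if $2$ is invertible. It also holds if $d$ is odd: let $\theta(x,y)$ be $\omega(x,y)$ for $\deg x<\deg y$, and zero otherwise.

\begin{defn}[Cyclic algebras and morphisms]
A \emph{cyclic $A_\infty$-algebra} is an $A_\infty$-algebra with a symplectic form $\omega$ such that $\delta\omega=0$. An $A_\infty$-morphism $f:A\to A'$ is \emph{cyclic} if $f^*\omega'=\omega$. A \emph{cyclic minimal model} of $A$ is a minimal cyclic algebra $B$ admitting a cyclic quasi-isomorphism $B\to A$.
\end{defn}

The vertices are $\V_{k+1}=\omega\circ_2m_k$. By \eqref{eq:rot}, $\omega\circ_1m_k=-t^k\V_{k+1}$. Thus $\delta\omega=0$ says that all vertices are invariant, and for $d=3$ these are the definitions of \cite[\S2.3]{Ka}. Invariance of the vertices makes the continuity of the $m_k$ automatic.

\begin{defn}[Split algebra]
A cyclic algebra is \emph{split} if $H=H_0\oplus H_c$ is an orthogonal sum of subcomplexes, with $Q=0$ on $H_0$ and with a contraction $Q^+$ of $H_c$. We write $P$ for the projection onto $H_0$ and extend $Q^+$ by zero, so that $QQ^++Q^+Q=1-P$. An algebra is \emph{linear contractible} if its complex is contractible and $m_k=0$ for $k\ge2$.
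\end{defn}

\begin{rem}
The compatible homotopy operator of \cite[\S5.2]{Ka} is self-adjoint, hence continuous, and gives such a splitting. In finite type it suffices that the complex $H$ be the sum of a complex $H_0$ with zero differential and a contractible one. Indeed, the isomorphism of $H$ with its dual induces an isomorphism on cohomology. So $\omega$ is perfect on $H_0$, and we take $H_c=H_0^\perp\cong H/H_0$. Over a field this condition always holds. Over $\Z$ it says that the cohomology is torsion-free.
\end{rem}

\subsection{Homotopies}\label{ssec:path}

Let $A^I$ be the tensor product of $A$ with the dg algebra of normalized cochains on the $1$-simplex. This is the usual path object (compare \cite{LH}). Its module is $H^I=H\oplus H\oplus H[-1]$. The three coordinates $\pi_0,\pi_1,\sigma:H^I\to H$ have degrees $0,0,-1$, and we choose the sign of $\sigma$ so that
\begin{equation}\label{eq:sigma}
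\sigma Q+Q\sigma=\pi_1-\pi_0 .
\end{equation}
The maps $\pi_0,\pi_1$ and the diagonal $j:A\to A^I$ are strict morphisms. A morphism $f$ induces a morphism $f^I$ with $\pi_if^I=f\pi_i$. As a complex, $H^I=jH\oplus E$, where $E=\ker\pi_0$ is contractible.

\begin{lem}[Extension of homotopies]\label{lem:ext}
Let $h_n:H^{\otimes n}\to H$, $n\ge1$, be any maps of degree $-1$. There is a unique morphism $F:A\to A^I$ with $\pi_0F=1$ and $\sigma F_n=h_n$. The morphism $g=\pi_1F$ has $g_1=1+Qh_1+h_1Q$, and $g_n-Qh_n-h_nQ$ depends only on $h_1,\dots,h_{n-1}$.
\end{lem}

\begin{proof}
Suppose that the morphism equations hold in arities below $n$. The error in arity $n$ is $\Delta=QF_n-F_nQ+\rho$, where $\rho$ depends only on $F_1,\dots,F_{n-1}$. Since the coderivations square to zero, $Q\Delta+\Delta Q=0$. The maps $\pi_0F_n$ and $\sigma F_n$ are prescribed, and $\pi_0\Delta=0$. By \eqref{eq:sigma},
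\[
\sigma\Delta=g_n-\pi_0F_n-Qh_n-h_nQ+\sigma\rho .
\]
So exactly one $g_n$ gives $\sigma\Delta=0$. For this choice $\pi_1\Delta=\sigma Q\Delta=-\sigma\Delta Q=0$, and hence $\Delta=0$.
\end{proof}

\section{Symplectic geometry without denominators}\label{sec:symp}

Elements of $J(H)$ play the role of nonconstant symplectic forms. Subsection \ref{ssec:darboux} makes them constant by a change of coordinates. Subsection \ref{ssec:moser} deforms them by automorphisms of a given $A_\infty$-structure. Both use the fact that every form of arity $n+1$ equals $\omega(h\otimes1)$ for a unique map $h:H^{\otimes n}\to H$, which follows from continuity.

\subsection{The Darboux lemma}\label{ssec:darboux}

\begin{lem}[Darboux lemma]\label{lem:darboux}
Let $\omega$ be a symplectic form on $H$, and let $\gamma\in J(H)$ have degree $u$ and $\gamma_2=\omega$. Then $\gamma=f^*\omega$ for an automorphism $f$ of the tensor coalgebra with $f_1=1$.
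\end{lem}

\begin{proof}
For $n\ge2$ we have $(f^*\omega)_{n+1}=(1-t)\,\omega(f_n\otimes1)+\rho$, where $\rho$ depends only on $f_2,\dots,f_{n-1}$. By Lemma \ref{lem:ident}, $\rho\in J_{n+1}$. The first term ranges over all elements of degree $u$ in $J_{n+1}$, so the $f_n$ can be chosen successively.
\end{proof}

\subsection{The class $\kappa$ and the Moser lemma}\label{ssec:moser}

\begin{defn}[The class $\kappa$]\label{defn:kappa}
For a cyclic $A_\infty$-algebra $A$, put
\[
\kappa(A)=[\pi_1^*\omega-\pi_0^*\omega]\in \Coh^u\big(J(A^I),\delta\big).
\]
\end{defn}

For a cyclic morphism $f:A\to A'$ we have $\kappa(A)=(f^I)^*\kappa(A')$. The class of an orthogonal direct sum is the sum of the pullbacks of the classes of the summands. Hence it vanishes if and only if both of these classes vanish.

\begin{prop}[Moser lemma]\label{prop:moser}
Suppose $\kappa(A)=0$. Let $\eta\in J(A)$ have degree $u-1$, and assume that $\eta_2=0$ or that $A$ is minimal. Then there is an $A_\infty$-automorphism $g$ of $A$ with $g_1=1$ and
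\[
g^*\omega=\omega+\delta\eta .
\]
\end{prop}

\begin{proof}
Write $\pi_1^*\omega-\pi_0^*\omega=\delta\zeta$ with $\zeta\in J(A^I)$. We first normalize $\zeta_2$. Since $j^*\zeta$ is closed, we may subtract $\pi_0^*j^*\zeta$. Then $\zeta_2$ vanishes on $jH\otimes jH$.

On $E\otimes jH$, which we identify with $E\otimes H$, we have $\delta_1\zeta_2=\omega(\pi_1\otimes1)$. By \eqref{eq:sigma} and $\delta_1\omega=0$, the form $\omega(\sigma\otimes1)$ satisfies the same equation. As $E$ is contractible, their difference is $\delta_1\xi$ for a form $\xi$ supported on $E\otimes jH$. After subtracting $\delta(1-t)\xi$ from $\zeta$ we have
\begin{equation}\label{eq:zeta}
\zeta_2|_{jH\otimes jH}=0,\qquad \zeta_2|_{E\otimes jH}=\omega(\sigma\otimes1).
\end{equation}

Let $F$ and $g$ be given by Lemma \ref{lem:ext}, for maps $h_n$ still to be chosen. If $A$ is not minimal, take $h_1=0$. In either case $g_1=1$, so $g$ is an automorphism, and
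\[
g^*\omega-\omega=\delta F^*\zeta .
\]
It suffices to achieve $F^*\zeta=\eta$. We claim that, for $n\ge1$,
\begin{equation}\label{eq:triang}
(F^*\zeta)_{n+1}=(1-t)\,\omega(h_n\otimes1)+\rho_n,
\end{equation}
where $\rho_1=0$ and $\rho_n$ depends only on $h_1,\dots,h_{n-1}$.

For $n\ge2$ the map $F_n$ takes values in $E$, and it enters $(F^*\zeta)_{n+1}$ only through
\[
\zeta_2(F_n\otimes F_1)+\zeta_2(F_1\otimes F_n)=(1-t)\,\zeta_2(F_n\otimes F_1).
\]
If $h_1=0$, then $F_1=j$ and the claim follows from \eqref{eq:zeta}.

Suppose that $A$ is minimal. Then $E_0=E\cap\ker\pi_1$ equals $QE$. Evaluating $\delta_1\zeta_2=\pi_1^*\omega-\pi_0^*\omega$ on $E\otimes E_0$ shows that $\zeta_2$ vanishes on $E_0\otimes E_0$. By Lemma \ref{lem:ext}, $F_1-j$ takes values in $E_0$, and a change of $h_n$ changes $F_n$ by a map into $E_0$. So \eqref{eq:zeta} gives the claim in this case too.

By Lemma \ref{lem:ident}, $\rho_n\in J_{n+1}$. Hence \eqref{eq:triang} allows us to choose the $h_n$ successively so that $(F^*\zeta)_{n+1}=\eta_{n+1}$. In the non-minimal case the equation for $n=1$ holds because $\eta_2=0$.
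\end{proof}

\section{The decomposition theorem}\label{sec:dec}

We first decompose the algebra without regard to $\omega$, and then correct the form using section \ref{sec:symp}.

\subsection{The underlying $A_\infty$-algebra}

The following is the theorem of \cite{LH,Ka}. We include the argument to show that it works over $R$.

\begin{lem}\label{lem:noncyc}
Let $A$ be split, and let $C$ be the linear algebra $(H_c,Q)$. There are a minimal $A_\infty$-algebra $B$ on $H_0$ and an $A_\infty$-isomorphism $f:B\oplus C\to A$ with $f_1=1$.
\end{lem}

\begin{proof}
Suppose $m_k=Pm_kP^{\otimes k}$ for $2\le k<n$. The complex of maps $H^{\otimes n}\to H$ is the direct sum of the maps $H_0^{\otimes n}\to H_0$ and a contractible complex. By the $A_\infty$-relation, $Qm_n+m_nQ$ lies in the first summand. So the component of $m_n$ in the second summand is closed, and equals $Q\phi-\phi Q$ for some $\phi$ of degree zero. Conjugating by the coalgebra automorphism with components $1$ and $\pm\phi$ removes this component and leaves lower arities unchanged. The composite of these automorphisms is finite in each arity.
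\end{proof}

\subsection{The cyclic case}

\begin{proof}[Proof of Theorem \ref{thm:dec}]
The ``if'' part follows from the remarks after Definition \ref{defn:kappa}. Assume $\kappa(A)=0$. Write $\omega=\omega_B+\omega_C$ according to $H=H_0\oplus H_c$. Take $f$ from Lemma \ref{lem:noncyc}, and put $X=B\oplus C$ and $\gamma=f^*\omega\in J(X)$.

\emph{Step 1: the minimal part.} By Lemma \ref{lem:darboux}, the restriction of $\gamma$ to $B$ is $\phi^*\omega_B$ for some $\phi$ with $\phi_1=1$. Transport the structure of $B$ along $\phi$, and replace $f$ by $f\circ(\phi^{-1}\oplus1)$. Now $P^*\gamma=\omega_B$, where $P$ is viewed as a strict endomorphism of $X$. In particular $B$ is cyclic.

\emph{Step 2: the error is exact.} Since $C$ is linear, there is a strict morphism $X\to X^I$ with coordinates $(\pi_0,\pi_1,\sigma)=(P,1,Q^+)$. Compose it with $f^I$ and pull back the relation $\kappa(A)=0$. We obtain
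\[
\gamma-\omega_B=\delta\eta,\qquad \eta\in J(X).
\]
In arity two this reads $\delta_1\eta_2=\omega_C$. The element $P^*\eta$ is closed. Subtracting it, we may assume that $\eta_2$ vanishes on $H_0\otimes H_0$. The restriction of $\eta_2$ to $H_c\otimes H_0$ is $\delta_1$-closed, so it equals some $\delta_1\xi$. After subtracting $\delta(1-t)\xi$ from $\eta$, the form $\eta_C:=\eta_2$ is supported on $H_c\otimes H_c$.

The higher operations of $X$ take values in $H_0$. Therefore $\delta\eta_C=\delta_1\eta_C=\omega_C$, and
\[
\gamma=\omega_B+\omega_C+\delta\eta',\qquad \eta'=\eta-\eta_C,\qquad \eta'_2=0.
\]

\emph{Step 3: removing the error.} Apply Proposition \ref{prop:moser} to $A$ and $-(f^{-1})^*\eta'$. The resulting automorphism $g$ satisfies $(gf)^*\omega=\gamma-\delta\eta'=\omega_B+\omega_C$. So $gf:B\oplus C\to A$ is a cyclic isomorphism with linear part the identity. It follows that $\kappa(B)=\kappa(C)=0$.

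\emph{Step 4: uniqueness.} Let $i:B'\to B\oplus C$ be a cyclic quasi-isomorphism with $B'$ minimal. Then $\kappa(B')=0$. The morphism $\psi=Pi:B'\to B$ has bijective linear part, and
\[
\omega_{B'}=\psi^*\omega_B+\delta\, i^*\eta_C .
\]
As $\delta_1=0$ on $B'$, the map $\psi_1$ is an isometry. Its inverse is thus continuous, and $\psi$ is an isomorphism. The minimal case of Proposition \ref{prop:moser} gives an automorphism $g'$ of $B'$ with $g'^*\omega_{B'}=\psi^*\omega_B$. Then $\psi g'^{-1}$ is a cyclic isomorphism.
\end{proof}

\begin{cor}[Classification by minimal models]\label{cor:class}
Let $A$ and $A'$ be split cyclic algebras with the same $(H,\omega,Q)$ and with $\kappa(A)=\kappa(A')=0$. They are cyclically isomorphic if and only if their cyclic minimal models are.
\end{cor}

\begin{proof}
Apply Theorem \ref{thm:dec} to both with the same splitting. The summand $C$ is then the same, and the minimal summands are unique.
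\end{proof}

\section{Cyclic $\delta_1$-cohomology over a ring}\label{sec:coh}

Let $X=X_0\oplus X_c$ be a complex, with zero differential on $X_0$ and with $X_c$ contractible. Let $K_n(X)\subset T_n(X)$ consist of the forms vanishing on $X_0^{\otimes n}$. This complex is contractible under $\delta_1$, but its subcomplex of invariants need not be. Subsection \ref{ssec:red} reduces the cohomology of the latter to explicit groups $O_\ell(u)$. The remaining subsections decide when these groups vanish.

\subsection{Reduction to exterior algebras}\label{ssec:red}

Let $\Lambda_\ell=\bigoplus_{q=0}^\ell\Lambda^q$ be the exterior algebra of the regular representation $\Z G_\ell$. Its differential is multiplication by the sum of the basis vectors. It is contractible as a complex of abelian groups. Let $R_{\ell,a}$ denote $R$ with the generator of $G_\ell$ acting by $(-1)^{a(\ell-1)}$.

Let $D$ be the complex $\Z\xrightarrow{1}\Z$ in degrees $-1,0$. The dual of $D^{\otimes\ell}$ is $\Lambda_\ell$. Hence, if $Y$ is concentrated in degree $-a$, the forms on $(D\otimes Y)^{\otimes\ell}$ constitute the $G_\ell$-complex
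\begin{equation}\label{eq:elem}
\Lambda_\ell\otimes M,\qquad\text{with }\Lambda^q\otimes M\text{ in degree }\ell a+q,
\end{equation}
where $M$ is the module of forms on $Y^{\otimes\ell}$. If $Y$ is free of rank one, then $M=R_{\ell,a}$.

\begin{lem}\label{lem:red}
Let $G$ be a subgroup of $G_n$. As a $G$-complex, $K_n(X)$ is a product of complexes coinduced from complexes \eqref{eq:elem} for subgroups $G_\ell\subset G$. If $X_0$ and $QX_c$ are free and all forms are continuous, we may take $M=R_{\ell,a}$ in every factor.
\end{lem}

\begin{proof}
Call a complex $Y$ or $D\otimes Y$ a \emph{block} if $Y$ is concentrated in one degree. Then $X$ is a direct sum of blocks, and in the free case each $Y$ can be taken of rank one. Since $D\otimes D\cong D\oplus D[1]$, a tensor product of blocks is a finite sum of blocks. These are all contractible if one of the factors is.

Writing $X^{\otimes n}=(X^{\otimes n/|G|})^{\otimes|G|}$, we may assume $G=G_n$. We use induction on $n$. The complex $X^{\otimes n}$ is a sum over words in the blocks, and $K_n(X)$ is dual to the part given by the words containing a contractible block. Such a word with stabilizer $G_\ell$ has the form $W^{\otimes\ell}$, where $W$ is a sum of contractible blocks. Its orbit spans the complex induced from $W^{\otimes\ell}$. If $\ell=n$, then $W$ is a single block and we obtain \eqref{eq:elem}. If $\ell<n$, apply the induction hypothesis to $W^{\otimes\ell}$.

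After the initial splitting of $X$, these identifications only rotate tensor factors and form finite integral combinations of copies of one tensor product of summands of $X$. So they respect continuity in the $n$ original variables, and we let $M$ consist of the forms which are continuous in that sense.
\end{proof}

The invariants and norms of a coinduced module correspond to the invariants and norms for the subgroup. We need the cohomology of the invariants in degree $u+1$. There are no nonzero cocycles in $\Lambda^0\otimes M$, so for each $\ell$ only one value of $a$ can contribute.

\begin{defn}[Obstruction groups]
Write $u=\ell a+q$ with $0\le q<\ell$, and put
\[
O_\ell(u)=\Coh^{q+1}\big((\Lambda_\ell\otimes R_{\ell,a})^{G_\ell}\big).
\]
\end{defn}

Put $G=G_\ell$ and $L_q=\coker(\Lambda^{q-1}\to\Lambda^q)$. The differential identifies $L_q$ with the cocycles in $\Lambda^{q+1}$, and there are $\Z$-split exact sequences
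\begin{equation}\label{eq:L}
0\to L_{q-1}\to\Lambda^q\to L_q\to0 .
\end{equation}
Thus $\Coh^{q+1}((\Lambda_\ell\otimes M)^G)$ is the cokernel of $(\Lambda^q\otimes M)^G\to(L_q\otimes M)^G$. Norms lift along a surjection, so in terms of Tate cohomology
\begin{equation}\label{eq:coker}
\Coh^{q+1}\big((\Lambda_\ell\otimes M)^G\big)=\coker\big(\Tate^0(G,\Lambda^q\otimes M)\to\Tate^0(G,L_q\otimes M)\big).
\end{equation}
This group is killed by $\ell$. For $q=0$ it vanishes for every $M$, because $L_0=\Lambda^0$.

\subsection{Localization}

Let $\ell=p^r$ with $p$ prime and $r\ge1$. Let $Z\subset G$ be the subgroup of order $p$. Write $\Lambda'^i$ and $L'_i$ for the modules attached to $G'=G/Z$, regarded as $G$-modules. Related recursions for exterior powers over fields of characteristic two appear in \cite{HS}.

We use two standard facts on equivariant Tate cohomology \cite[VII.10]{Br}. For a finite $G$-CW complex $\Sigma$ and a $G$-module $M$ there is a natural spectral sequence
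\[
\Tate^s(G,\Coh^q(\Sigma;M))\Rightarrow\Tate_G^{s+q}(\Sigma;M).
\]
If $G$ acts freely outside an invariant subcomplex, then restriction to that subcomplex is an isomorphism on $\Tate^*_G$. Both facts also hold relative to a fixed base point.

\begin{lem}\label{lem:loc}
Let $0\le q<\ell$ and $i=\lfloor q/p\rfloor$. For every $G$-module $M$ and every $s$,
\[
\Tate^s(G,L_q\otimes M)\cong\Tate^{s+q-i}(G,L'_i\otimes M).
\]
If $q=pi>0$, then also $\Tate^s(G,\Lambda^q\otimes M)\cong\Tate^{s+q-i}(G,\Lambda'^i\otimes M)$, compatibly with the projections $\Lambda^q\to L_q$ and $\Lambda'^i\to L'_i$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the cube $[0,1]^G$ with all faces $x_g=1$ collapsed to one base point. The other cells are indexed by the sets $\{g:x_g\ne0\}$, and the reduced cellular cochain complex is $\Lambda_\ell$. So the skeleton $\Sigma_q$ has reduced cohomology $L_q\otimes M$, in degree $q$ only. Likewise $\Sigma_q/\Sigma_{q-1}$ has reduced cohomology $\Lambda^q\otimes M$, and the quotient map induces the projection.

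A point other than the base point is fixed by $Z$ exactly when its coordinates are constant on the cosets of $Z$. Hence $(\Sigma_q)^Z=\Sigma'_i$, where $\Sigma'$ is the same space for $G'$. The action is free outside this set, because every nontrivial subgroup contains $Z$. Subdividing along the hyperplanes $x_g=x_{g'}$ makes all these spaces $G$-CW complexes and subcomplexes.

By the spectral sequence, the two sides of the first formula are the reduced groups $\Tate^{s+q}_G$ of $\Sigma_q$ and of $\Sigma'_i$. Restriction identifies them. If $q=pi>0$, then $(\Sigma_{q-1})^Z=\Sigma'_{i-1}$, and the same argument applies to $\Sigma_q/\Sigma_{q-1}$. Restriction commutes with the quotient maps.
\end{proof}

Below we also use that the Tate cohomology of a cyclic group is naturally $2$-periodic.

\subsection{Odd primes}

\begin{prop}\label{prop:odd}
Let $p$ be an odd prime which is not invertible in $R$, and let $d\ne2$. Then $O_{p^r}(u)=0$ for all $r\ge1$ if and only if $R[p]=0$ and all $p$-adic digits of $d-2$ are even.
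\end{prop}

\begin{proof}
Let $\ell=p^r$. Since $G$ has odd order, $R_{\ell,a}$ is trivial and each $\Lambda^q$ is a permutation module. Therefore $(\Lambda_\ell\otimes R)^G=\Lambda_\ell^G\otimes R$ and $\Coh^1(G,\Lambda^q)=0$.

Let $\mathcal E_r$ be the direct sum, over $a\in\Z$, of the complexes $\Lambda_\ell^G$ shifted up by $\ell a$. Then $O_\ell(u)=\Coh^{u+1}(\mathcal E_r\otimes R)$. By \eqref{eq:L} and \eqref{eq:coker},
\[
\Coh^{k+2}(\mathcal E_r)=\Coh^1(G,L_q),\qquad q=k\bmod\ell .
\]
For $q=\ell-1$ both sides are zero. Call this finite $p$-group $\Gamma_r(k)$.

Write $q=pi+c$ with $0\le c<p$. Then $q-i\equiv c\pmod 2$. If $c$ is even, Lemma \ref{lem:loc} gives
\[
\Coh^1(G,L_q)\cong\Coh^1(G,L'_i)\cong\Coh^1(G',L'_i).
\]
The second isomorphism is inflation, since $\Hom(Z,L'_i)=0$. If $c$ is odd and $r=1$, the lemma gives $\Coh^1(G,L_q)\cong\Tate^0(G,\Z)=\Z/p$. By induction, $\Gamma_r(k)=0$ if the first $r$ digits of $k$ are even, and $\Gamma_r(k)=\Z/p$ if the first $r-1$ digits are even and the next one is odd.

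By the universal coefficient theorem,
\[
O_\ell(u)\cong\big(\Gamma_r(u-1)\otimes R\big)\oplus\mathrm{Tor}_1^{\Z}\big(\Gamma_r(u),R\big).
\]
As $R/pR\ne0$, the first summand vanishes for all $r$ exactly when all digits of $u-1$ are even. In that case $u\neq0$ has an odd digit, namely its lowest nonzero one. The second summand then vanishes for all $r$ exactly when $R[p]=0$. Finally $(u-1)+(d-2)=-1$. So corresponding digits of $u-1$ and $d-2$ add up to $p-1$, and have the same parity.
\end{proof}

\subsection{The prime two}

\begin{prop}\label{prop:two}
Suppose that $2$ is not invertible in $R$, and let $u\ne0$. Then $O_{2^r}(u)=0$ for all $r\ge1$ if and only if one of the following holds:
\begin{itemize}
\item $u=1$ and $R[2]=0$;
\item $u=-2^v$ with $v\ge1$, and $R[4]=R[2]$;
\item $u$ is even and $2R=4R$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\ell=2^r$ and $u=\ell a+q$ with $0\le q<\ell$. The module $M=R_{\ell,a}$ is the trivial module $R^+$ for even $a$, and the sign module $R^-$ for odd $a$. In odd degrees Tate cohomology is $\ker N/\operatorname{im}(1-t)$, so
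\begin{equation}\label{eq:pm}
\Tate^{\rm odd}(G,R^+)=R[\ell],\qquad \Tate^{\rm odd}(G,R^-)=R/2R\ne0 .
\end{equation}

\emph{Case 1: $u$ is odd.} When $q=1$, equations \eqref{eq:L} and \eqref{eq:coker} give $O_\ell(u)=\Tate^1(G,M)$, because $\Lambda^1$ is free. For $u=1$ this is $R[\ell]$ for every $\ell$, and it vanishes exactly when $R[2]=0$. For $u\ne1$, let $\ell$ be the largest power of $2$ dividing $u-1$. Then $q=1$ and $a$ is odd, so $O_\ell(u)=R/2R\ne0$.

\emph{Case 2: $u\equiv2\pmod4$.} Here $O_2(u)=0$. For $\ell\ge4$ we have $q=2i$ with $i$ odd, and $Z$ acts trivially on $M$. Lemma \ref{lem:loc} gives
\begin{equation}\label{eq:two}
O_\ell(u)=\coker\big(\Tate^{-1}(G,\Lambda'^i\otimes M)\to\Tate^{-1}(G,L'_i\otimes M)\big).
\end{equation}

If $2=0$ in $R$, the norm of $G$ kills both modules, since $Z$ acts trivially on them. Both Tate groups are then the coinvariants, and the map is onto. More generally, suppose $2R=4R$, say $2=4c$. Then $2c$ is idempotent, and $R$ is the product of a ring in which $2=0$ and a ring in which $2$ is invertible. So all $O_\ell(u)$ vanish when $2R=4R$.

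Now let $R$ be arbitrary and suppose $q=\ell-2$, so that $i=\ell/2-1$. Then $\Lambda'^i\otimes M\cong RG'$, and $L'_i\cong\Lambda'^{\ell/2}$ is the sign representation. The projection sends a generator of $RG'$ to $1$. Moreover $\Tate^{-1}(G,RG')=R[2]$, represented by multiples of this generator. By \eqref{eq:pm} and \eqref{eq:two},
\[
O_\ell(u)=
\begin{cases}
R[\ell]/R[2]&\text{for odd }a,\\
R/(2R+R[2])&\text{for even }a.
\end{cases}
\]
If $u=-2$, then $q=\ell-2$ and $a=-1$ for every $\ell\ge4$. All the groups then vanish exactly when $R[4]=R[2]$. If $u\ne-2$, let $\ell$ be the largest power of $2$ dividing $u+2$. Then $\ell\ge4$, $q=\ell-2$ and $a$ is even. The vanishing of $O_\ell(u)$ means $1\in2R+R[2]$, which forces $2R=4R$.

\emph{Case 3: $4\mid u$.} Again $O_2(u)=0$. We claim that $O_\ell(u)\cong O_{\ell/2}(u/2)$ for $\ell\ge4$. If $q=0$, both sides vanish. Otherwise $q-i=q/2$ is even. By Lemma \ref{lem:loc}, $O_\ell(u)$ is then the cokernel on $\Tate^0(G,-)$ of the surjection $\Lambda'^i\otimes M\to L'_i\otimes M$. This equals the cokernel on $G$-invariants. Since $Z$ acts trivially and $a$ is unchanged, it is $O_{\ell/2}(u/2)$. Repeated halving reduces us to Case 2.
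\end{proof}

\section{The range of the decomposition theorem}\label{sec:range}

Subsection \ref{ssec:suff} shows that the groups of section \ref{sec:coh} control $\kappa$. Subsection \ref{ssec:nec} shows that each nonzero group produces an algebra which does not decompose.

\subsection{Vanishing of $\kappa$}\label{ssec:suff}

Let $A$ be split, and put $K=\prod K_n=\ker\big(j^*:T(A^I)\to T(A)\big)$. It is stable under $t$, $\delta$ and $b$. Each $(K_n,\delta_1)$ is an equivariant direct summand of $K_n(X)$, for $X=H^I$ and $X_0=jH_0$. In particular it is acyclic. Induction on the arity shows that $(K,b)$ is acyclic as well.

Choose $\theta$ with $\omega=(1-t)\theta$, and put $\Theta=\pi_1^*\theta-\pi_0^*\theta\in K$. Then $b\Theta$ has degree $u+1$. It is invariant, because $(1-t)b\Theta=\delta(1-t)\Theta=0$.

\begin{lem}\label{lem:crit}
We have $\kappa(A)=0$ if and only if $b\Theta=bz$ for an invariant $z\in K$ of degree $u$. This holds if $\Coh^{u+1}(K_n^{G_n},\delta_1)=0$ for all $n$.
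\end{lem}

\begin{proof}
Suppose $(1-t)\Theta=\delta(1-t)w$. Applying $1-\pi_0^*j^*$, we may assume $w\in K$. Then $z=\Theta-bw$ is invariant and $bz=b\Theta$. Conversely, if $b\Theta=bz$ with $z\in K$ invariant, then $\Theta-z=bw$ by acyclicity, and $(1-t)\Theta=\delta(1-t)w$.

For the last assertion, the lowest component of an invariant $b$-cocycle is an invariant $\delta_1$-cocycle. Write it as $\delta_1z_n$ with $z_n$ invariant, subtract $bz_n$, and repeat.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:van} (1) and (2)]
If $\Q\subset R$, taking invariants is exact, and Lemma \ref{lem:crit} applies. If $d=2$, then $u=0$. By Lemma \ref{lem:red}, the groups in Lemma \ref{lem:crit} are summands of products of groups \eqref{eq:coker} with $q=0$, which vanish.

Now assume finite type and (c). By Propositions \ref{prop:odd} and \ref{prop:two}, $O_{p^r}(u)=0$ for all prime powers; for invertible $p$ this follows from \eqref{eq:coker}. After adding direct summands to $X$ we may assume that $X_0$ and $QX_c$ are free. Lemma \ref{lem:red} then gives $\Coh^{u+1}(K_n^G)=0$ for every Sylow subgroup $G$ of $G_n$. Summing a $G$-invariant primitive over coset representatives shows that the index of $G$ kills $\Coh^{u+1}(K_n^{G_n})$. For $n>1$ these indices have no common factor, and $K_1$ is acyclic. So Lemma \ref{lem:crit} applies.
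\end{proof}

\begin{rem}
For $R=\F_2$ the same argument shows that $(\Lambda_n\otimes\F_2)^{G_n}$ has cohomology only in even degrees, for every $n$. This complex has a basis of binary necklaces. Such mod $2$ complexes, and the question of their concentration in even degrees, are due to Hersh, Shareshian and Stanton \cite{HSS}.
\end{rem}

\subsection{Realization of the obstructions}\label{ssec:nec}

\begin{prop}\label{prop:real}
Suppose $O_\ell(u)\ne0$ for some $\ell\ge2$. Then there is a cyclic $A_\infty$-algebra of dimension $d$ on a contractible free complex of rank eight, with perfect form, which is not cyclically isomorphic to a linear algebra.
\end{prop}

\begin{proof}
Let $Y$ be $R$ in degree $-\lfloor u/\ell\rfloor$, and put $W_1=D\otimes Y$, $W_2=D\otimes R$ and $W=W_1\oplus W_2$. Let $W^\vee$ be the dual complex, shifted so that the evaluation form $\theta$ on $W^\vee\otimes W$ is a $\delta_1$-cocycle of degree $u$. On $H=W\oplus W^\vee$ the form $\omega=(1-t)\theta$ is perfect. Let $A_0$ be the linear cyclic algebra $(H,\omega,Q)$. Since $T_2(H)$ is acyclic, $\theta$ is exact. Hence $[\omega]=0$ in $\Coh^u(J(A_0))$.

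Put $n=2\ell$. The word $(W_1\otimes W_2)^{\otimes\ell}$ has stabilizer $G_\ell$, and $W_1$ is a direct summand of $W_1\otimes W_2$. By \eqref{eq:elem}, $O_\ell(u)$ is therefore a direct summand of $\Coh^{u+1}(T_n^{G_n})$. The exact sequence $0\to T_n^{G_n}\to T_n\to J_n\to0$ has acyclic middle term. So $\Coh^u(J_n)\cong\Coh^{u+1}(T_n^{G_n})\ne0$. Choose a cocycle $\gamma\in J_n$ with nonzero class.

By Lemma \ref{lem:darboux}, $\omega+\gamma=f^*\omega$ for some $f$ with $f_1=1$. Transport the $A_\infty$-structure of $A_0$ along $f$, and call the result $A$. Since $\omega+\gamma$ is closed, $A$ is cyclic with respect to $\omega$. On $A_0$ we have $\delta=\delta_1$, so $f^*[\omega]=[\gamma]\ne0$. Hence $[\omega]\ne0$ in $\Coh^u(J(A))$.

If $A$ were cyclically isomorphic to a linear algebra, the linear part of the isomorphism would identify that algebra with $A_0$. This is impossible, because the class of $\omega$ vanishes for $A_0$.
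\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
If (c) holds, then $\kappa$ vanishes by Theorem \ref{thm:van} (2). Theorem \ref{thm:dec} gives (a), and Corollary \ref{cor:class} gives (b).

If (c) fails, some $O_{p^r}(u)$ is nonzero by Propositions \ref{prop:odd} and \ref{prop:two}. Take $A$ and $A_0$ from Proposition \ref{prop:real}. Both are acyclic, so zero is a cyclic minimal model of both, and (b) fails. The minimal summand of a decomposition of $A$ would be zero, so (a) fails too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The statements for fields and for $d=3$ are read off from (c). For $R=\Z$, the prime $2$ leaves $d=1$, $d=2$ and $d=2+2^v$ with $v\ge1$. The digits of $-1$ and of $2$ are even for every odd $p$. If $v\ge2$, then $2^v-1$ has an odd prime factor $p$, and the lowest $p$-adic digit of $2^v$ is $1$.
\end{proof}

\section{Equivalence of cyclic field theories over a ring}\label{sec:three}

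In this section $d=3$, so $u=-1$ and the vertices have degree zero. Subsection \ref{ssec:action} identifies the condition $\kappa=0$. Subsection \ref{ssec:wild} shows what happens without it.

\subsection{Theories with an action}\label{ssec:action}

\begin{defn}[Action]
We say that $A$ \emph{has an action} over $R$ if $\V_n=NS_n$ for some $S_n\in T_n(H)$, for every $n\ge2$.
\end{defn}

The action is then $\sum S_n$, considered modulo $J$. Over $\Q$ it equals $\sum\frac1n\V_n$.

\begin{proof}[Proof of Theorem \ref{thm:van} (3)]
We begin with three observations.

First, \eqref{eq:rot} and $\delta\omega=0$ give
\[
b\theta=\sum_k\big(\omega\circ_1m_k+N(\theta\circ_2m_k)\big)=\sum_k\big(-\V_{k+1}+N(\theta\circ_2m_k)\big).
\]
So $A$ has an action if and only if $b\theta$ is a norm.

Second, every invariant form of degree $-1$ is a norm. Indeed, $G_n$ acts freely on the sequences of $n$ integers with sum $1$. The form is therefore the norm of its restriction to a set of multidegrees representing the orbits.

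Third, a $\delta_1$-closed norm of degree zero in $K_n$ is $\delta_1$ of an invariant element of $K_n$. By Lemma \ref{lem:red} it suffices to check this in \eqref{eq:elem}, where degree zero forces $q=0$ or $q=\ell$. For $q=0$ the only cocycle is zero. For $q=\ell$ every element $w$ is a coboundary $\delta_1w'$, so $Nw=\delta_1Nw'$.

Suppose that $A$ has an action. Then $b\Theta=\pi_1^*b\theta-\pi_0^*b\theta$ is a $b$-closed norm of degree zero in $K$. Its lowest component is $\delta_1z_n$ with $z_n\in K_n$ invariant of degree $-1$. So $z_n$ is a norm, and by $bN=N\delta$ the element $b\Theta-bz_n$ is again a $b$-closed norm. It begins in higher arity. Repeating, we get $b\Theta=bz$ with $z$ invariant, and $\kappa(A)=0$ by Lemma \ref{lem:crit}.

Conversely, suppose $\kappa(A)=0$. Then $b\Theta=bz$ with $z$ invariant of degree $-1$. So $z$ is a norm, and hence so is $b\Theta$. Pull it back along the linear map $H\to H^I$ with coordinates $(\pi_0,\pi_1,\sigma)=(0,1,0)$. This shows that $b\theta$ is a norm.
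\end{proof}

Together with Corollary \ref{cor:class}, this extends the algebraic content of \cite[\S6.4]{Ka} to every ring.

\begin{cor}
Two split cyclic $A_\infty$-algebras of dimension three, with the same $(H,\omega,Q)$ and with actions over $R$, are cyclically isomorphic if and only if their cyclic minimal models are.
\end{cor}

\subsection{Theories without an action}\label{ssec:wild}

Let $R=\F_p$. Let $H$ have a basis $e,e'$ in degrees $0,1$, with $\omega(e,e')=1$. A formal one-form $\alpha=c(y)\,\dd y$, with $c=\sum_{n\ge1}c_ny^n$, defines a cyclic algebra $A_\alpha$ by $m_n(e,\dots,e)=c_ne'$. It is acyclic if $c_1\ne0$ and minimal if $c_1=0$. It has an action exactly when $\alpha$ is exact. These algebras correspond to the hyperpotentials of \cite{La} on a single loop.

For degree reasons, a morphism $f:A_\alpha\to A_{\tilde\alpha}$ is described by two series. The series $\phi(y)$ records the values on $e^{\otimes n}$, and $\beta(y_1,y_2)$ records those on $e^{\otimes i}\otimes e'\otimes e^{\otimes k}$. The morphism equation is
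\begin{equation}\label{eq:mor}
\tilde c(\phi(y))=\beta(y,y)\,c(y).
\end{equation}
The values of $f^*\omega$ on $e^{\otimes i}\otimes e'\otimes e^{\otimes k}$ have generating series $(\phi(y_1)-\phi(y_2))\beta(y_1,y_2)$, and those of $\omega$ have generating series $y_1-y_2$. For a cyclic morphism this determines $\beta$ and gives $\beta(y,y)=1/\phi'(y)$. Hence cyclic isomorphisms $A_\alpha\to A_{\tilde\alpha}$ correspond to changes of variable $\phi$ with $\phi^*\tilde\alpha=\alpha$.

For example, over $\F_3$ the form $(y+y^2)\,\dd y$ is not exact. It defines a cyclic dg algebra of rank two which is not decomposable.

\begin{prop}\label{prop:wild}
Let $p$ be any prime, $R=\F_p$ and $d=3$.
\begin{itemize}
\item[(1)] There are continuum many cyclic $A_\infty$-structures on $(H,\omega)$ with $Qe=e'$, no two of which are cyclically isomorphic. All of them have minimal model zero.
\item[(2)] There is a cyclic $A_\infty$-algebra of rank four with two cyclic minimal models which are not cyclically isomorphic.
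\end{itemize}
\end{prop}

\begin{proof}
We use the Cartier operator $\mathcal C$. It sends $y^{pk-1}\dd y$ to $y^{k-1}\dd y$, kills the other monomials, and commutes with substitutions. Put
\[
\alpha_0=(y+y^{p-1}+y^{2p^2-1})\,\dd y\quad(p\text{ odd}),\qquad \alpha_0=(y+y^7)\,\dd y\quad(p=2).
\]
Then $\mathcal C\alpha_0=(1+y^{2p-1})\,\dd y$ and $\mathcal C^2\alpha_0=y\,\dd y$.

(1) The forms $\alpha_0+\dd w$, with $w\in y^3\F_p[[y]]$, all have the same images under $\mathcal C$ and $\mathcal C^2$. A change of variable relating two of them fixes the ratio $y/(1+y^{2p-1})$ of these images. This ratio is a coordinate, so the change of variable is the identity. Distinct forms $\dd w$ therefore give non-isomorphic algebras, and there are continuum many of them.

(2) Write $\alpha_0=c(y)\,\dd y$, and put
\[
\phi=y^{p+1},\qquad \alpha_1=y^p\,\dd y,\qquad \alpha_2=\alpha_1-\phi^*\alpha_0 .
\]
Both $A_{\alpha_1}$ and $A_{\alpha_2}$ are minimal. Define the power series
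\[
\beta=\frac{c(\phi(y_1))}{y_1^p},\qquad \tilde\beta=1-\beta\,\frac{\phi(y_1)-\phi(y_2)}{y_1-y_2}.
\]
By \eqref{eq:mor}, $(\phi,\beta)$ is a morphism $A_{\alpha_1}\to A_{\alpha_0}$, and $(y,\tilde\beta)$ is a morphism $A_{\alpha_1}\to A_{\alpha_2}$ with linear part the identity. The two pullbacks of $\omega$ have generating series adding up to $y_1-y_2$. Together the two morphisms thus form a cyclic quasi-isomorphism $A_{\alpha_1}\to A_{\alpha_2}\oplus A_{\alpha_0}$. The summand $A_{\alpha_2}$ is also a cyclic minimal model of this sum. But $\mathcal C\alpha_1=0$, whereas $\mathcal C\alpha_2=-\phi^*\mathcal C\alpha_0\ne0$. So the two models are not cyclically isomorphic.
\end{proof}

\end{document}
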